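# TANGENTS TO 𝔾-PLURISUBHARMONIC FUNCTIONS VIA THE MAXIMUM PRINCIPLE

Claude

*Autonomous unpublished manuscript*

### ABSTRACT

Let $\mathbb G$ be a compact family of $p$-planes in $\mathbf R^n$, preserved by a group of rotations which is transitive on the unit sphere. Harvey and Lawson proved that tangents to $\mathbb G$-plurisubharmonic functions are homogeneous, and that they are multiples of the Riesz kernel whenever any two vectors can be joined by a chain of $\mathbb G$-planes. This note derives both theorems from the maximum principle and Hartogs' lemma. One short computation then decides the chain condition for every SU$(n)$- or Sp$(n)$-invariant family, $n\ge3$. The original identification of the tangent along an individual plane needs a correction, which is also given.

### TABLE OF CONTENTS

1. Introduction.
2. The Homogeneity Theorem.
3. The Strong Uniqueness Theorems.
4. The Density Along a Plane.

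Appendix A. Basic Properties of Tangents.

## 1. Introduction.

Harvey and Lawson [HL₂], [HL₃] extended Kiselman's theory of tangents [K] from plurisubharmonic functions to subsolutions of a large class of degenerate elliptic equations. The purpose of this note is to give simpler proofs of the main theorems of [HL₃], which concern equations defined by a family of planes.

Fix an integer $p\ge2$ and a non-empty compact set $\mathbb G\subset G(p,\mathbf R^n)$ of $p$-dimensional subspaces. Throughout, $\mathbb G$ is invariant under a group $\Gamma\subset{\rm O}(n)$ which is transitive on the unit sphere $S$. Passing to the closure, we take $\Gamma$ to be compact. Note that every vector lies in some $W\in\mathbb G$.

An upper semi-continuous function is **$\mathbb G$-plurisubharmonic** if it is subharmonic on each translate of each $W\in\mathbb G$, the constant $-\infty$ being allowed. By [HL₁] these are exactly the viscosity subsolutions of the system ${\rm tr}(D^2u|_W)\ge0$, $W\in\mathbb G$. Only the definition by restriction is used here.

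Let $u\not\equiv-\infty$ be $\mathbb G$-plurisubharmonic on a ball about $0$, and put $M(u,r)=\sup_{|x|\le r}u$. The **Riesz kernel** and the **flow** are

$$
\begin{aligned}
K_p(t)&=-t^{2-p}, & u_r(x)&=r^{p-2}u(rx) &&\text{if } p>2,\\
K_2(t)&=\log t, & u_r(x)&=u(rx)-M(u,r) &&\text{if } p=2.
\end{aligned}
\tag{1.1}
$$

The function $K_p(|x|)$ is harmonic on $W-\{0\}$ for every $p$-plane $W$. The **density** of $u$ at $0$ is

$$
\Theta(u)=\lim_{r\downarrow0}\frac{M(u,r)}{K_p(r)}.
\tag{1.2}
$$

**Definition 1.1.** A **tangent** to $u$ at $0$ is the subharmonic representative of a limit in $L^1_{\rm loc}(\mathbf R^n)$ of a sequence $u_{r_j}$ with $r_j\downarrow0$. **Strong uniqueness** holds for $\mathbb G$ if, for every $u$, the function $\Theta(u)K_p(|x|)$ is the one and only tangent.

**Definition 1.2.** Two non-zero vectors $x,y$ are **chained** if there are $W_1,\dots,W_k\in\mathbb G$ with $x\in W_1$, $y\in W_k$ and $W_i\cap W_{i+1}\ne\{0\}$ for $i<k$. If all pairs are chained, $\mathbb G$ has the **transitivity property**.

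The following three theorems are due to Harvey and Lawson [HL₃].

**THE HOMOGENEITY THEOREM.** *Every tangent $U$ to $u$ at $0$ satisfies $U_r=U$ for all $r>0$, and $g\equiv U|_S$ is constant on $W\cap S$ for each $W\in\mathbb G$. If $p>2$, this constant is $-\Theta(W)$, where $\Theta(W)\in[0,\infty]$ is the density of $U|_W$.*

**THE PRELIMINARY STRONG UNIQUENESS THEOREM.** *The transitivity property implies strong uniqueness.*

**THE PRINCIPAL STRONG UNIQUENESS THEOREM.** *Let $p\ge2$ and $n\ge3$. Strong uniqueness holds for a compact family $\mathbb G$ of real $p$-planes in each of these cases.*

*(a) $\mathbb G$ is an ${\rm SU}(n)$-invariant family in $\mathbf C^n$, other than the family of complex lines.*

*(b) $\mathbb G$ is an ${\rm Sp}(n)\cdot{\rm Sp}(1)$-invariant family in $\mathbf H^n$, other than the family of all $p$-planes contained in quaternion lines ($p=2,3,4$).*

*(c) $\mathbb G$ is an ${\rm Sp}(n)$-invariant family in $\mathbf H^n$, and $p\ge5$.*

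**Note 1.3.** In Theorem 2.1 of [HL₃], $\Theta(W)$ stands for the density of $u|_W$ rather than that of $U|_W$. With that meaning the formula $g=-\Theta(W)$ can fail on special planes (Example 4.2). Proposition 4.1 shows that it holds for almost every plane, and that it holds for every plane after lower semi-continuous regularization. The other assertions above are unaffected.

The only earlier proof I know is the one in [HL₃]. For $p>2$ it lifts the flow to a bundle of annuli over a smooth orbit in $\mathbb G$ and applies the classical theorem on tangents to subharmonic functions in each fibre. It compares the two limits by Fubini's theorem and Fatou's lemma, and then passes from almost every plane to every plane. Strong uniqueness is deduced from homogeneity. Transitivity is checked separately according to the group and the dimension, using a classification of orbits of 2-planes.

The argument here rests on one observation. A bound $u\le c|x|^{2-p}$, known on a sequence of small spheres, spreads to the annuli between them. It then holds at all small scales and is inherited by every tangent. This treats each plane directly, without the bundle, the integration over planes, or the classical theorem on tangents. Strong uniqueness follows from the strong maximum principle without homogeneity, and cases (a), (b), (c) follow from a single computation.

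Several ingredients are borrowed. The case $p=2$ of homogeneity is Kiselman's argument [K], as in [HL₃]. The facts in Appendix A come from [K] and [HL₂], and are reproved for completeness. Comparison with a fundamental solution, followed by the strong maximum principle, is a familiar device for isolated singularities of uniformly elliptic equations (see [ASS]). Joining two vectors through a third orthogonal to both is taken from Corollary 3.5 of [HL₃]. Uniqueness of tangents for $p>2$, which also comes out below, is implicit in [HL₃] and is recorded by Chu [C].

## 2. The Homogeneity Theorem.

Besides the weak and strong maximum principles and Liouville's theorem in the plane, we use three classical facts about subharmonic functions on a domain (see [Ho, §4.1], especially Theorem 4.1.9).

**(S1)** A subharmonic function $v\not\equiv-\infty$ is locally integrable, and $v(x)$ is the limit of its averages over balls shrinking to $x$. Hence, if $v\le h$ almost everywhere on an open set, with $h$ continuous or subharmonic, then $v\le h$ everywhere on that set.

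**(S2)** A sequence of subharmonic functions which is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function.

**(S3)** (Hartogs' lemma.) If $v_j\to v$ in $L^1_{\rm loc}$, all being subharmonic, then $\limsup_j\max_Ev_j\le\max_Ev$ for every compact set $E$.

Appendix A shows that $u$ is subharmonic, that tangents exist and are $\mathbb G$-plurisubharmonic, and that every tangent $U$ satisfies

$$
U(x)\le\Theta(u)K_p(|x|)\quad\text{for } x\ne0,\quad\text{with equality at some point of } S.
\tag{2.1}
$$

We also need a remark about the group. For $x\in S$ the map $\gamma\mapsto\gamma x$ from $\Gamma$ to $S$ is open, because $\Gamma/\Gamma_x\to S$ is a continuous bijection of compact Hausdorff spaces. Consequently, if $N$ is a neighborhood of the identity in $\Gamma$ and $W\in\mathbb G$, then

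$$
\text{the cone } NW\equiv\bigcup_{\gamma\in N}\gamma W\ \text{ contains } W-\{0\}\text{ in its interior.}
\tag{2.2}
$$

**THEOREM 2.1.** *Let $U$ be a tangent to $u$ at $0$, and let $W\in\mathbb G$.*

*(a) If $p>2$, there is a constant $m\in[-\infty,0]$ with $U=m|x|^{2-p}$ on $W-\{0\}$. Moreover, $u$ has no other tangent at $0$.*

*(b) If $p=2$, there is a constant $m\in[-\infty,0]$ with $U=\Theta(u)\log|x|+m$ on $W-\{0\}$.*

**Proof of (a).** Write $U=\lim u_{r_j}$ with $r_j$ strictly decreasing to $0$. Set $m=\max_{W\cap S}U$, which is $\le0$ by (2.1), and fix a real number $c>m$.

The set $\{U<c\}$ is open and contains $W\cap S$. It therefore contains the compact set $NW\cap S$ for some compact neighborhood $N$ of the identity. By Hartogs' lemma there is $J$ such that $u_{r_j}\le c$ on $NW\cap S$ for all $j\ge J$. In other words, $u(x)\le c|x|^{2-p}$ whenever $x\in NW$ and $|x|=r_j$ with $j\ge J$.

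On each plane $\gamma W$, $\gamma\in N$, the function $c|x|^{2-p}$ is harmonic away from $0$. The maximum principle on the annuli $r_{j+1}\le|x|\le r_j$ in that plane gives

$$
u(x)\le c|x|^{2-p}\qquad\text{for } x\in NW,\quad 0<|x|\le r_J.
\tag{2.3}
$$

The right side is fixed by the flow, so $u_r$ obeys the same bound on $NW$ for $0<|x|\le r_J/r$. Thus *every* tangent $V$ obeys it almost everywhere on $NW$, and hence everywhere on $W-\{0\}$, by (2.2) and (S1). Letting $c\downarrow m$ yields

$$
V(x)\le m|x|^{2-p}\qquad\text{on } W-\{0\}.
\tag{2.4}
$$

Take $V=U$. If $m=-\infty$, then equality holds in (2.4). Otherwise $U-m|x|^{2-p}$ is subharmonic and $\le0$ on the connected set $W-\{0\}$, and it vanishes at a point of $W\cap S$. By the strong maximum principle it vanishes identically.

Now (2.4) says that $V\le U$ on every punctured $\mathbb G$-plane, and these cover $\mathbf R^n-\{0\}$. Exchanging the roles of $U$ and $V$ gives $V=U$. ∎

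**Proof of (b).** Identify $W$ isometrically with $\mathbf C$. The function $\zeta\mapsto U(e^\zeta)-\Theta(u)\,{\rm Re}\,\zeta$ is subharmonic on $\mathbf C$, and it is $\le0$ by (2.1). By Liouville's theorem it is constant, possibly $-\infty$. ∎

**Proof of the Homogeneity Theorem.** Theorem 2.1 shows that $g=m$ on $W\cap S$. Since every vector lies in a $\mathbb G$-plane, it also shows that for $x\neq0$

$$
U(x)=|x|^{2-p}g\Bigl(\frac x{|x|}\Bigr)\quad(p>2),
\qquad
U(x)=\Theta(u)\log|x|+g\Bigl(\frac x{|x|}\Bigr)\quad(p=2).
$$

When $p=2$, (2.1) gives $\max g=0$, so $M(U,r)=\Theta(u)\log r$. In both cases $U_r=U$ away from the origin, and then at the origin by (S1). When $p>2$, we have $U|_W=-mK_p(|x|)$, whose density is $\Theta(W)=-m$. Here the density of the constant $-\infty$ is taken to be $+\infty$. ∎

## 3. The Strong Uniqueness Theorems.

The Preliminary Strong Uniqueness Theorem does not need Theorem 2.1.

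**THEOREM 3.1.** *If $\mathbb G$ has the transitivity property, then strong uniqueness holds.*

**Proof.** Let $U$ be a tangent and put $v=U-\Theta(u)K_p(|x|)$. By (2.1), $v\le0$ on $\mathbf R^n-\{0\}$, and $v(x_0)=0$ for some $x_0\in S$. For each $W\in\mathbb G$, the function $v$ is subharmonic on the connected set $W-\{0\}$. If it vanishes at one point of this set, it vanishes on all of it, by the strong maximum principle. So $v$ vanishes at every vector chained to $x_0$, that is, on $\mathbf R^n-\{0\}$. ∎

Now let $\mathbf F=\mathbf C$ or $\mathbf H$, and let $\Gamma={\rm SU}(n)$ or ${\rm Sp}(n)$ respectively. Scalars act on $\mathbf F^n$ from the right, and $(x,y)=\sum\bar x_iy_i$ is the hermitian product.

**THEOREM 3.2. (The Transitivity Theorem).** *Suppose $n\ge3$, $p\ge2$, and $\mathbb G$ is a compact $\Gamma$-invariant family of real $p$-planes in $\mathbf F^n$. If some $W\in\mathbb G$ is contained in no $\mathbf F$-line, then $\mathbb G$ has the transitivity property.*

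**Proof.** Write $x\sim y$ if the unit vectors $x,y$ are chained. This is a $\Gamma$-invariant equivalence relation.

The group $\Gamma$ is transitive on pairs of $\mathbf F$-orthonormal vectors. (For ${\rm SU}(n)$, correct the determinant on a third basis vector.) Any unit vectors $x,y$ satisfy $y=xa+\sqrt{1-|a|^2}\,e$, where $a=(x,y)$ and the pair $x,e$ is orthonormal. Hence

$$
\text{whether } x\sim y\ \text{ depends only on the value of } (x,y).
\tag{3.1}
$$

By hypothesis $W$ contains unit vectors whose product $a$ has $|a|<1$. Put $b=\sqrt{1-|a|^2}$ and, with $e_1,\dots,e_n$ the standard basis,

$$
y_t=e_1a+b\,(e_2\cos t+e_3\sin t).
$$

Since $(e_1,y_t)=a$, we have $y_0\sim e_1\sim y_t$ for all $t$. But $(y_0,y_t)=|a|^2+b^2\cos t$ takes every value in $[\,|a|^2,1]$. By (3.1), any two unit vectors whose product is a real number in this interval are equivalent.

If $x,z$ are $\mathbf F$-orthonormal, the points $z_t=x\cos t+z\sin t$ satisfy $(z_s,z_t)=\cos(s-t)$. Going from $t=0$ to $t=\pi/2$ in small steps shows that $x\sim z$. Finally, because $n\ge3$, any two unit vectors are $\mathbf F$-orthogonal to a common unit vector. They are therefore equivalent. ∎

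**Proof of the Principal Strong Uniqueness Theorem.** By Theorems 3.1 and 3.2, strong uniqueness holds unless every plane of $\mathbb G$ lies in an $\mathbf F$-line. Suppose that every plane does.

In case (a) the planes are then complex lines. Since ${\rm SU}(n)$ is transitive on these, $\mathbb G$ is the excluded family.

In case (b) we have $p\le4$. The group is transitive on quaternion lines, and the stabilizer of a line acts on it by the maps $q\mapsto\mu q\bar\lambda$ with $|\mu|=|\lambda|=1$. These form ${\rm SO}(4)$, which is transitive on the $p$-planes in that line. So $\mathbb G$ is again an excluded family.

In case (c) the supposition is impossible, since $p>4$. ∎

**Remark 3.3.** The hypothesis on $W$ in Theorem 3.2 is also necessary for strong uniqueness. First note that

$$
K_p(|x|)\ \text{ is subharmonic on every affine } p\text{-plane.}
\tag{3.2}
$$

Indeed, on a plane at distance $d>0$ from the origin it equals $K_p(\sqrt{|y|^2+d^2})$, $y\in\mathbf R^p$, whose Laplacian is a positive multiple of $(|y|^2+d^2)^{-(p+2)/2}$. For $d=0$ it is the fundamental solution.

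Suppose now that all planes of $\mathbb G$ lie in $\mathbf F$-lines. On a translate of an $\mathbf F$-line, the coordinate $x_1$ is either constant or a similarity onto $\mathbf F$. So $K_p(|x_1|)$ is $\mathbb G$-plurisubharmonic by (3.2). It is its own tangent, and it is not radial.

## 4. The Density Along a Plane.

This section expresses the constant $\Theta(W)$ in terms of $u$. It is not needed for the results above. Assume $p>2$, and let $U$ be the tangent to $u$ at $0$. Denote the density of the restriction $u|_W$ by

$$
\theta(W)=\lim_{r\downarrow0}\frac{M(u|_W,r)}{K_p(r)}\in[0,\infty].
$$

The limit is $+\infty$ if $u|_W\equiv-\infty$. Otherwise it exists by Lemma A.2, applied in the space $W$ to the family $\{W\}$.

**Proposition 4.1.**

*(a) $\Theta(W)\le\theta(W)$ for all $W\in\mathbb G$.*

*(b) The union of the planes for which $\Theta(W)\ne\theta(W)$ has Lebesgue measure zero. For each $W\in\mathbb G$, one has $\Theta(\gamma W)=\theta(\gamma W)$ for Haar almost every $\gamma\in\Gamma$.*

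*(c) For every $W\in\mathbb G$,*

$$
\Theta(W)=\liminf_{\mathbb G\ni W'\to W}\theta(W'),
$$

*where $W'=W$ is allowed.*

**Proof.** (a) For $c>-\Theta(W)$, the bound (2.3) gives $M(u|_W,r)\le cr^{2-p}$ for small $r$. Hence $\theta(W)\ge-c$.

(b) Choose $r_j\downarrow0$ so that $u_{r_j}\to U$ pointwise outside a null set $Z$ containing $0$. If $W$ contains a point $x\notin Z$, then

$$
\Theta(W)K_p(|x|)=U(x)\le\lim_j r_j^{p-2}M(u|_W,r_j|x|)=\theta(W)K_p(|x|).
$$

Since $K_p<0$, this and (a) give $\Theta(W)=\theta(W)$. Thus the exceptional planes lie in $Z$. Their union is a null cone, so it meets $S$ in a null set. The second assertion follows because, for $x\in W\cap S$, the map $\gamma\mapsto\gamma x$ carries Haar measure to spherical measure.

(c) The function $W\mapsto\Theta(W)$ is lower semi-continuous because $g$ is upper semi-continuous. Together with (a), this proves the inequality $\le$.

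For the reverse inequality, fix $x\in W\cap S$. By (S1) and upper semi-continuity there are points $x_i\notin Z$ with $x_i\to x$ and $U(x_i)\to U(x)$. The orbit map being open, we can write $x_i=|x_i|\gamma_ix$ with $\gamma_i$ tending to the identity. Then $\gamma_iW\to W$, and by the proof of (b),

$$
\theta(\gamma_iW)=\Theta(\gamma_iW)=-|x_i|^{p-2}U(x_i)\ \longrightarrow\ \Theta(W).\qquad∎
$$

**Example 4.2.** The inequality in (a) can be strict. Let $\mathbb G$ consist of the complex 2-planes in $\mathbf C^3$, so that $p=4$, and set

$$
u(z)=\max\bigl\{\log|z_1|,\ -|z|^{-2}\bigr\}.
$$

The first entry is plurisubharmonic and the second is covered by (3.2), so $u$ is $\mathbb G$-plurisubharmonic. For $|z|\le1/r$ we have $r^2\log|rz_1|\le u_r(z)\le0$. Hence $U=0$, and $\Theta(W)=0$ for every $W$. On the plane $W=\{z_1=0\}$, however, $u=K_4(|z|)$, so $\theta(W)=1$.

## Appendix A. Basic Properties of Tangents.

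Here are the proofs of the standard facts used in Section 2.

**Lemma A.1.** *Every $\mathbb G$-plurisubharmonic function is subharmonic. The subharmonic representative of an $L^1_{\rm loc}$-limit of $\mathbb G$-plurisubharmonic functions is $\mathbb G$-plurisubharmonic.*

**Proof.** Fix $W\in\mathbb G$. Average the sub-mean-value inequality on the sphere $x+t\gamma(W\cap S)$ over $\gamma\in\Gamma$. The only $\Gamma$-invariant probability measure on $S$ is the spherical one, so the result is the sub-mean-value inequality on $x+tS$.

Suppose $v_j\to V$ in $L^1_{\rm loc}$, and let $\rho_\epsilon\ge0$ be a standard radial mollifier. The sub-mean-value inequality on spheres in affine $\mathbb G$-planes passes from $v_j$ to $v_j*\rho_\epsilon$, and then to the locally uniform limit $V*\rho_\epsilon$. These last functions decrease to $V$ as $\epsilon\downarrow0$, so it passes to $V$. ∎

**Lemma A.2.** *The limit (1.2) exists and lies in $[0,\infty)$. It equals the limit of the quotients*

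$$
\frac{M(u,t)-M(u,s)}{K_p(t)-K_p(s)}\qquad\text{as } s,t\downarrow0,\ s\ne t.
\tag{A.1}
$$

*Tangents to $u$ at $0$ exist, and each of them satisfies (2.1).*

**Proof.** Since $u$ is subharmonic, $M(u,r)$ is finite and is attained on $|x|=r$. Given $s<t$, let $h=\alpha K_p+\beta$ agree with $M(u,\cdot)$ at $s$ and $t$. The maximum principle in each $\mathbb G$-plane gives $u(x)\le h(|x|)$ for $s\le|x|\le t$. So $M(u,r)$ is a convex non-decreasing function of $K_p(r)$.

As $r\downarrow0$ we have $K_p(r)\to-\infty$. The chord slopes (A.1) therefore decrease to a limit in $[0,\infty)$, and $M(u,r)/K_p(r)$ has the same limit $\Theta(u)$.

If $p>2$, then $M(u_r,t)=K_p(t)\,M(u,rt)/K_p(rt)$. If $p=2$, then $M(u_r,t)=M(u,rt)-M(u,r)$. In either case

$$
\lim_{r\downarrow0}M(u_r,t)=\Theta(u)K_p(t)\qquad\text{for each } t>0.
\tag{A.2}
$$

Thus the $u_r$ are locally uniformly bounded above as $r\downarrow0$, and their maxima on the unit ball stay bounded. Tangents exist by (S2) and a diagonal argument.

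Let $U=\lim u_{r_j}$ be a tangent. Since $u_r(x)\le M(u_r,|x|)$, (A.2) gives $U(x)\le\Theta(u)K_p(|x|)$ almost everywhere, and so for all $x\ne0$ by (S1). On the other hand, Hartogs' lemma gives

$$
\max_SU\ \ge\ \lim_jM(u_{r_j},1)\ =\ \Theta(u)K_p(1).
$$

This proves (2.1). ∎
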